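\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathcal K}
\newcommand{\D}{\mathcal D}
\newcommand{\C}{\mathcal C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\QED}{\begin{flushright}QED\end{flushright}}

\begin{document}

\title{A short proof of the inclusion principle\\ for some flows in shape optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small
\noindent{\bf Abstract.} Cardaliaguet and Ley proved an inclusion principle for generalized solutions of a geometric flow driven by curvature and by a nonlocal term of Hele-Shaw type. We give a short proof of their theorem, which uses neither Ilmanen's interposition lemma nor $\C^{1,1}$ test sets. The linear perturbation in Jensen's lemma is absorbed by a small rotation and dilation, so that the subsolution and the supersolution are tested with two similar copies of one smooth set. The nonlocal terms are then compared by the maximum principle for harmonic functions.
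\vspace{3mm}

\noindent{\bf R\'esum\'e.} Nous donnons une preuve courte du principe d'inclusion de Cardaliaguet et Ley, sans lemme d'interposition d'Ilmanen. La perturbation lin\'eaire du lemme de Jensen est absorb\'ee par une similitude proche de l'identit\'e. On peut alors tester la sous-solution et la sur-solution avec deux copies semblables d'un m\^eme ensemble r\'egulier.}

\section{Introduction}

This paper concerns bounded sets $\Omega(t)\subset\R^N$, $N\geq2$, which surround a fixed source $S$ and move with the normal velocity
\begin{equation}\label{fpp}
V=h_\lambda(x,\Omega(t)),\qquad
h_\lambda(x,\Omega):=F(\nu_x^\Omega,H_x^\Omega)+\lambda\,\bar h(x,\Omega).
\end{equation}
Here $\lambda\geq 0$, and $\nu_x^\Omega$ and $H_x^\Omega$ are the outward unit normal and the curvature matrix at $x\in\partial\Omega$. The nonlocal term is $\bar h(x,\Omega)=|Du_\Omega(x)|^2$, where the potential $u_\Omega$ solves
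\begin{equation}\label{pde}
\Delta u_\Omega=0\ \text{ in }\Omega\setminus S,\qquad
u_\Omega=g\ \text{ on }\partial S,\qquad
u_\Omega=0\ \text{ on }\partial\Omega.
\end{equation}
Such laws arise as descent flows for the capacity under a volume or perimeter constraint.

Cardaliaguet and Ley \cite{cl} studied viscosity solutions of (\ref{fpp}), defined by testing with smooth evolving sets. Their main result \cite[Theorem 4.1]{cl} says that, if $\lambda_1<\lambda_2$, a subsolution for $h_{\lambda_1}$ which starts strictly inside a supersolution for $h_{\lambda_2}$ stays strictly inside it. Their uniqueness and asymptotic results rest on this principle. Our aim is to give a simpler proof of it.

The difficulty is that the two terms of (\ref{fpp}) make different demands on the test sets. To compare the nonlocal terms, the two test sets must match globally. To evaluate $F$, they must be of class $\C^2$. Ilmanen's interposition lemma \cite{ilmanen}, used for nonlocal flows in \cite{c01,cr}, gives two test sets which are translates of each other, but only of class $\C^{1,1}$. The proof in \cite{cl} first extends this lemma to evolving sets. It then modifies the two sets near a sequence of contact points to make them $\C^2$ there, and passes to the limit by means of a matrix inequality and of the continuity of $\bar h$.

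We know of no other proof in this generality. Turanova and Zhang \cite{tz} recently treated Hele-Shaw flows with space-dependent coefficients. Their velocity has no curvature term, and they quote the interposition theorem of \cite{cl}. Hershkovits and White \cite{hw} have a simple proof of a $\C^1$ interposition lemma, which suffices for mean curvature flow but does not provide $\C^2$ test sets. Closest in method is the second order comparison principle of Chambolle, Morini and Ponsiglione \cite[Theorem 3.8]{cmp}, who also use Jensen's lemma without taking limits of jets. They assume a reinforced continuity of the velocity, as well as translation invariance, which fails here because of the source.

Our observation is that the test sets need not be translates. It is enough that they be \emph{similar}, because similarities preserve harmonic functions. Jensen's lemma provides a point of twice differentiability at the price of a linear error of size $O(\eta)$, and it can be made to leave a quadratic margin $\eta|\xi|^2$. Now
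\begin{equation}\label{key}
|v+\xi-\Lambda\xi|^2=|v|^2+2(v-\Lambda^Tv)\cdot\xi+|\xi-\Lambda\xi|^2 .
\end{equation}
So, when $v\neq0$, a linear similarity $\Lambda=I+O(\eta)$ cancels the linear error at a cost $O(\eta^2)|\xi|^2$. The margin survives, and it leaves room for a $\C^\infty$ test function. No limit of sets is taken, and the continuity of $\bar h$ is never needed.

Several ingredients are borrowed. The weighted space-time distance and the use of left lower semicontinuity come from \cite{cl}. Lemma \ref{similar} is a qualitative version, for similarities, of the translation estimate \cite[Lemma 2.4]{cl}, which is due to Cardaliaguet and Rouy \cite{cr}. Lemma \ref{large} is a version of \cite[Lemma 2.3]{cl}, and Lemma \ref{jensen} is a global form of Jensen's lemma \cite{jensen}, \cite[Lemma A.3]{cil}. Sard's theorem is used as in \cite[Section 4]{hw}. Rotations combined with dilations play a related role in Caffarelli's sup-convolutions over balls of variable radius \cite{caf}. All our lemmas are proved below. We quote only the theorems of Alexandrov and Sard, and classical facts on the Dirichlet problem and the distance function.

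Section 2 contains the definitions and two estimates for the velocity. Section 3 contains the two lemmas which replace the interposition theorems. The inclusion principle is stated and proved in Section 4.

\section{Definitions and preliminary results}

\subsection{Definition of the solutions}

We assume throughout that
\begin{itemize}
\item[(i)] $F(\nu,H)$ is a continuous function of the unit vector $\nu$ and of the symmetric $N\times N$ matrix $H$;
\item[(ii)] $S$ is the closure of a nonempty bounded open set with $\C^2$ boundary;
\item[(iii)] $g:\partial S\to(0,+\infty)$ is continuous.
\end{itemize}
In \cite{cl}, $F$ is moreover elliptic and $g$ is $\C^{1,\alpha}$. The proof below needs neither property.

Let $\D$ be the family of bounded subsets of $\R^N$ whose interior contains $S$. If $\Omega\in\D$ has a $\C^2$ boundary, then (\ref{pde}) has a unique continuous solution, which is $\C^1$ up to $\partial\Omega$ (see \cite{gt}). We do not distinguish between such a set, its interior and its closure when evaluating $h_\lambda$. We write $d_S$ for the distance to $S$ and set $S_\gamma=\{d_S\leq\gamma\}$. There is $\gamma_0>0$ such that $d_S$ is $\C^2$, with bounded second derivatives, on $S_{\gamma_0}\setminus S$ \cite[Lemma 14.16]{gt}.

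The following terminology is that of \cite{cl}. For $\K\subset\R^+\times\R^N$, we denote by $\K(t)$ its section at time $t$, by $\overline\K$ its closure, and by $\widehat\K$ the closure of its complement in $\R^+\times\R^N$.
\begin{itemize}
\item $\K$ is a {\it tube} if it is bounded on bounded time intervals.
\item $\K$ is {\it left lower semicontinuous} if, whenever $t>0$, $x\in\K(t)$ and $t_n\to t^-$, there are $x_n\in\K(t_n)$ with $x_n\to x$.
\item A {\it $\C^2$ regular tube} is a tube $\Sigma$ with nonempty interior and $\C^2$ boundary, whose outward normal $(\nu_t,\nu_x)$ satisfies $\nu_x\neq0$ everywhere. Its {\it normal velocity} is $V^\Sigma=-\nu_t/|\nu_x|$.
\item $\Sigma$ is {\it externally tangent} to $\K$ at $(t,x)\in\overline\K\cap\partial\Sigma$ if $\K\subset\Sigma$. It is {\it internally tangent} to $\K$ at $(t,x)\in\widehat\K\cap\partial\Sigma$ if $\Sigma\subset\K$.
\end{itemize}
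As in \cite[Remark 2.1]{cl}, regular tubes and these inclusions are considered only on an open time interval around $t$.

\begin{Definition}\label{def}
Let $\K$ be a tube with $\K(t)\in\D$ for all $t\in[0,T)$.
\begin{enumerate}
\item $\K$ is a {\rm subsolution} for $h_\lambda$ on $[0,T)$ if $\overline\K$ is left lower semicontinuous and $V^\Sigma_{(t,x)}\leq h_\lambda(x,\Sigma(t))$ whenever a $\C^2$ regular tube $\Sigma$ is externally tangent to $\K$ at $(t,x)$, with $0<t<T$ and $\Sigma(t)\in\D$.
\item $\K$ is a {\rm supersolution} for $h_\lambda$ on $[0,T)$ if $\widehat\K$ is left lower semicontinuous and $V^\Sigma_{(t,x)}\geq h_\lambda(x,\Sigma(t))$ whenever a $\C^2$ regular tube $\Sigma$ is internally tangent to $\K$ at $(t,x)$, with $0<t<T$ and $\Sigma(t)\in\D$.
\end{enumerate}
\end{Definition}

\begin{Remark}\rm
In \cite{cl} the conditions on a subsolution are written for $\K$, and $\K$ is taken closed from the first line of the proof. We have put this convention into the definition. It cannot be dropped, since an open tube has no externally tangent tube at any of its own points with $t>0$.
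\end{Remark}

Suppose that $\Sigma=\{\psi>0\}$ or $\Sigma=\{\psi\geq0\}$, with $D_x\psi\neq0$ on $\{\psi=0\}$. Then, with $\Pi=I-\nu\otimes\nu$,
\begin{equation}\label{formulas}
\nu=-\frac{D_x\psi}{|D_x\psi|},\qquad
H=\frac{\Pi\,D_x^2\psi\,\Pi}{|D_x\psi|},\qquad
V=\frac{\partial_t\psi}{|D_x\psi|}.
\end{equation}
A {\it similarity of ratio} $k>0$ is an affine map of $\R^N$ with linear part $kQ$, where $Q$ is a rotation. Applied to all the sections of $\Sigma$, it changes $(\nu,H,V)$ into $(Q\nu,\,k^{-1}QHQ^T,\,kV)$.

\subsection{Two estimates for the velocity}

The first estimate compares the nonlocal terms of two similar sets. It is uniform in the shape of these sets.

\begin{Lemma}\label{similar}
Let $r\in(0,\gamma_0)$, $R>0$ and $\kappa\in(0,1)$. There is $\delta>0$ with the following property. Let $\Omega$ be an open set with $\C^2$ boundary such that $S_r\subset\Omega\subset B(0,R)$. Let $\Phi$ be a similarity of ratio $k$ such that $\Phi(\Omega)\in\D$ and $|\Phi(y)-y|\leq\delta$ on $\Omega$. Then
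$$
\bar h(x,\Omega)\geq\kappa k^2\,\bar h(\Phi(x),\Phi(\Omega))\qquad\forall x\in\partial\Omega .
$$
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{similar}.}
Extend $g$ to a positive continuous function on $S$. Extend each potential by this function on $S$, and by $0$ outside its domain. Potentials are then continuous and nonnegative on $\R^N$, and they increase with the domain by the maximum principle.

Let $\underline u=u_{S_r}$ and $\overline u=u_{B(0,R+1)}$. Since $\sqrt\kappa\,\overline u<\underline u$ on the compact set $S$, there is $\delta\in(0,1)$ such that $\sqrt\kappa\,\overline u(y')\leq\underline u(y)$ whenever $|y-y'|\leq\delta$ and one of $y,y'$ lies in $S$.

Put $w=\sqrt\kappa\,u_{\Phi(\Omega)}\circ\Phi$. On the compact subset $E=S\cup\Phi^{-1}(S)$ of $\Omega$ we have
$$
w\leq\sqrt\kappa\,\overline u\circ\Phi\leq\underline u\leq u_\Omega .
$$
Both $w$ and $u_\Omega$ are harmonic in $\Omega\setminus E$ and vanish on $\partial\Omega$. Hence $0\leq w\leq u_\Omega$ in $\Omega$, and so $|Dw|\leq|Du_\Omega|$ on $\partial\Omega$. This is the claim.
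\QED

The second estimate serves only to keep supersolutions away from the source.

\begin{Lemma}\label{large}
If $\lambda>0$ and $\gamma>0$ is small enough, then $h_\lambda(\cdot,S_\gamma)>0$ on $\partial S_\gamma$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{large}.}
Let $M>0$ bound $|\Delta d_S|$ on $S_{\gamma_0}\setminus S$, so that $e^{-Md_S}$ is subharmonic there. By the maximum principle,
$$
u_{S_\gamma}\geq(\min g)\,\frac{e^{-Md_S}-e^{-M\gamma}}{1-e^{-M\gamma}}\qquad\text{in }S_\gamma\setminus S .
$$
Thus $|Du_{S_\gamma}|\geq M\min g/(e^{M\gamma}-1)$ on $\partial S_\gamma$, and this tends to $+\infty$ as $\gamma\to0$. The term $F$ stays bounded, because the curvature of $\partial S_\gamma$ does.
\QED

\section{Interposition by a smooth function}

We call a function {\it twice differentiable} at a point if it has a second order Taylor expansion there. Alexandrov's theorem \cite[Theorem A.2]{cil} states that, if $f:\R^m\to\R$ and $f-C|\cdot|^2$ is concave for some $C$, then $f$ is twice differentiable almost everywhere.

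\subsection{Jensen's lemma with a quadratic margin}

\begin{Lemma}\label{jensen}
Let $\Theta:\R^m\to\R$ and $c,C>0$ be such that $\Theta-C|\cdot|^2$ is concave and $\Theta\geq c|\cdot|^2-C$. Let $E\subset\R^m$ have full measure. For each $\eta\in(0,c/2)$ there are $\bar z\in E$ and $p\in\R^m$ such that
\begin{equation}\label{margin}
\Theta(\bar z+\zeta)\geq\Theta(\bar z)+p\cdot\zeta+\eta|\zeta|^2\qquad\forall\zeta\in\R^m .
\end{equation}
Moreover $p=O(\eta)$ and $\Theta(\bar z)\to\min\Theta$ as $\eta\to0$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{jensen}.}
Put $\theta=\Theta-\eta|\cdot|^2$. For every $q$ with $|q|\leq\eta$, the function $z\mapsto\theta(z)-q\cdot z$ attains its minimum. The set $Z$ of all these minimum points is bounded independently of $\eta$.

Let $z,z'\in Z$ correspond to $q,q'$. As $\theta-C|\cdot|^2$ is concave and $\theta$ is touched from below at $z$ with slope $q$, we have $\theta(z+e)\leq\theta(z)+q\cdot e+C|e|^2$ for all $e$. Using the minimality of $z'$ and then that of $z$, we get
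$$
q'\cdot(z+e-z')\leq\theta(z+e)-\theta(z')\leq q\cdot(z+e-z')+C|e|^2 .
$$
The choice $e=(q'-q)/(2C)$ gives $|q'-q|\leq4C|z'-z|$. So $z\mapsto q$ is a Lipschitz map from $Z$ onto a ball, and $Z$ is not a null set.

Pick $\bar z\in Z\cap E$, with slope $q$. Then (\ref{margin}) holds with $p=q+2\eta\bar z=O(\eta)$. Taking for $\bar z+\zeta$ a minimum point of $\Theta$ gives the last assertion.
\QED

\subsection{A smooth minorant with a regular zero level}

\begin{Lemma}\label{smooth}
Let $G:\R\times\R^N\to\R$ be continuous, and twice differentiable at $0$, with $G(0)=0$ and $D_xG(0)\neq0$. For each $\mu>0$ there is $\phi\in\C^\infty(\R\times\R^N)$ such that
$$
G(\zeta)-\mu|\zeta|^2\leq\phi(\zeta)\leq G(\zeta)\qquad\forall\zeta\in\R\times\R^N,
$$
and such that $D_x\phi(0,\xi)\neq0$ whenever $\phi(0,\xi)=0$.
\end{Lemma}

\noindent{\bf Proof of Lemma \ref{smooth}.}
Let $P$ be the second order Taylor polynomial of $G$ at $0$. Then $G=P+|\zeta|^2\omega$ with $\omega$ continuous. By mollification and a partition of unity, there is a smooth $\tilde\omega$ with $|\tilde\omega-\omega|\leq\mu/4$ everywhere. For each $c\in(\mu/4,3\mu/4)$, the function
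$$
\phi=P+|\zeta|^2(\tilde\omega-c)
$$
satisfies the two inequalities, and $D_x\phi(0)=D_xG(0)\neq0$. For $\xi\neq0$ we have $\phi(0,\xi)=|\xi|^2(f(\xi)-c)$, where $f(\xi)=P(0,\xi)/|\xi|^2+\tilde\omega(0,\xi)$. By Sard's theorem, almost every $c$ is a regular value of the smooth function $f$ on $\R^N\setminus\{0\}$. Any such $c$ in the above interval will do.
\QED

\section{The inclusion principle}

\subsection{Statement of the theorem}

\begin{Theorem}[Cardaliaguet and Ley]\label{main}
Let $0\leq\lambda_1<\lambda_2$ and $T>0$. Let $\K_1$ be a subsolution for $h_{\lambda_1}$ and $\K_2$ a supersolution for $h_{\lambda_2}$ on $[0,T)$. If $\overline{\K_1}(0)\cap\widehat{\K_2}(0)=\emptyset$, then
$$
\overline{\K_1}(t)\cap\widehat{\K_2}(t)=\emptyset\qquad\forall t\in[0,T).
$$
\end{Theorem}

\subsection{Proof of Theorem \ref{main}}

Suppose that the conclusion fails. By compactness there is a first time $t^*\in(0,T)$ at which the two sets meet. Put
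$$
A_1=\overline{\K_1}\cap([0,t^*]\times\R^N),\qquad
A_2=\widehat{\K_2}\cap([0,t^*]\times\R^N).
$$
The set $A_1$ is compact and $A_2$ is closed. The function $\rho(t)=\dist(A_1(t),A_2(t))$ is positive on $[0,t^*)$. By left lower semicontinuity, $\rho(t)\to0$ as $t\uparrow t^*$.

\medskip
\noindent{\bf Step 1: the function to be minimized.}
Fix $R$ such that $\K_2(t)\subset B(0,R)$ for all $t\leq t^*$. The next two lemmas are proved in Section \ref{postponed}.

\begin{Lemma}\label{source}
There is $r\in(0,\gamma_0)$ such that $A_2(t)\cap S_{3r}=\emptyset$ for all $t\in[0,t^*]$.
\end{Lemma}

Fix $\kappa\in(\lambda_1/\lambda_2,1)$, take $\delta$ from Lemma \ref{similar}, and fix
$$
0<\epsilon<\min\{\delta/3,\ r,\ \rho(0)/2\}.
$$
Choose $\tau\in(0,t^*)$ with $\rho(\tau)^2<\epsilon^2/2$. Then choose a smooth function $\beta:\R\to(0,+\infty)$, with $\beta'>0$ and $\beta''$ bounded, such that
$$
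\beta(\tau)<\epsilon^2/2,\qquad\beta(t^*)>\epsilon^2 .
$$
For $\sigma>0$, let $d_i$ be the distance to $A_i$ in the norm $|(t,x)|_\sigma=(t^2/\sigma^2+|x|^2)^{1/2}$, and set
$$
\Theta(t,x)=d_1^2(t,x)+d_2^2(t,x)+\beta(t)\qquad\text{on }\R\times\R^N .
$$
Evaluating $\Theta$ at time $\tau$, at a point of $A_1(\tau)$ closest to $A_2(\tau)$, shows that $\min\Theta<\epsilon^2$.

\begin{Lemma}\label{sigma}
One can choose $\sigma>0$ so that the following holds. If $\Theta(t,x)\leq\epsilon^2$ and $(t_i,x_i)\in A_i$ realizes $d_i(t,x)$ for $i=1,2$, then $t,t_1,t_2\in(0,t^*)$ and $|x_1-x_2|\geq\sigma$.
\end{Lemma}

We fix such a $\sigma$. From now on the only parameter is a small number $\eta>0$, and the constants in $O(\eta)$ do not depend on it.

\medskip
\noindent{\bf Step 2: a point of twice differentiability.}
Each $d_i^2-|\cdot|_\sigma^2$ is concave, being an infimum of affine functions. Also $\Theta$ grows quadratically, because $A_1$ is compact. So Lemma \ref{jensen} and Alexandrov's theorem give a point $\bar z=(\bar t,\bar x)$ and a vector $p=(p_t,p_x)=O(\eta)$ such that (\ref{margin}) holds, $d_2^2$ is twice differentiable at $\bar z$, and $\Theta(\bar z)<\epsilon^2$.

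Let $a_i=(t_i,x_i)\in A_i$ realize $d_i(\bar z)$. Write $\zeta=(s,\xi)$ and
$$
v_1=\bar x-x_1,\qquad v_2=x_2-\bar x,
$$
$$
G(\zeta)=d_2^2(\bar z+\zeta)-d_2^2(\bar z),\qquad
b(s)=\beta(\bar t+s)-\beta(\bar t)-p_ts .
$$
Then (\ref{margin}) reads
\begin{equation}\label{basic}
d_1^2(\bar z+\zeta)-d_1^2(\bar z)+G(\zeta)+b(s)\geq p_x\cdot\xi+\eta|\zeta|^2\qquad\forall\zeta .
\end{equation}
Using $a_1$ and $a_2$ as competitors in the distances, we have
$$
d_1^2(\bar t,\bar x+\xi)-d_1^2(\bar z)\leq2v_1\cdot\xi+|\xi|^2,\qquad
G(0,\xi)\leq-2v_2\cdot\xi+|\xi|^2 .
$$
Together with (\ref{basic}) for $s=0$, these bounds give
\begin{equation}\label{first}
p_x=2(v_1-v_2),\qquad |G(0,\xi)+2v_2\cdot\xi|\leq|\xi|^2 .
\end{equation}
Since $|v_1+v_2|\geq\sigma$ by Lemma \ref{sigma} and $v_1-v_2=O(\eta)$, we have, for small $\eta$,
\begin{equation}\label{size}
\sigma/3\leq|v_i|\leq\epsilon,\qquad i=1,2 .
\end{equation}

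\medskip
\noindent{\bf Step 3: the similarity.}
Let $k=|v_2|/|v_1|$. Let $Q$ be the rotation which acts in a plane containing $v_1$ and $v_2$, fixes the orthogonal complement of this plane, and satisfies $Qv_2=kv_1$. By (\ref{first}) and (\ref{size}), $k=1+O(\eta)$ and $Q=I+O(\eta)$. Thus $\Lambda=kQ$ satisfies
$$
\Lambda^Tv_1=v_2,\qquad\Lambda=I+O(\eta).
$$
We claim that, for small $\eta$ and for all $\zeta=(s,\xi)$,
\begin{align}
a_1+(s,\Lambda\xi)\in A_1\quad&\Longrightarrow\quad G(\zeta)+b(s)\geq\tfrac\eta2|\zeta|^2,\label{in1}\\
a_2+\zeta\in A_2\quad&\Longrightarrow\quad G(\zeta)\leq0 .\label{in2}
\end{align}
For (\ref{in2}), use $a_2+\zeta$ as a competitor in $d_2(\bar z+\zeta)$. For (\ref{in1}), use $a_1+(s,\Lambda\xi)$ as a competitor in $d_1(\bar z+\zeta)$. By (\ref{key}) and (\ref{first}), this gives
$$
d_1^2(\bar z+\zeta)-d_1^2(\bar z)\leq|v_1+\xi-\Lambda\xi|^2-|v_1|^2
=p_x\cdot\xi+|\xi-\Lambda\xi|^2 .
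$$
The last term is $O(\eta^2)|\xi|^2$, hence at most $\frac\eta2|\zeta|^2$, and (\ref{in1}) follows from (\ref{basic}).

\medskip
\noindent{\bf Step 4: the test tubes.}
Since $D_xG(0)=-2v_2\neq0$, Lemma \ref{smooth} applies to $G$ with $\mu=\eta/2$. With the resulting function $\phi$ and a small $s_0>0$, which may depend on $\eta$, define
\begin{align*}
\Sigma_1&=\{a_1+(s,\Lambda\xi)\ :\ |s|<s_0,\ \phi(s,\xi)+b(s)\geq0\},\\
\Sigma_2&=\{a_2+(s,\xi)\ :\ |s|<s_0,\ \phi(s,\xi)>0\}.
\end{align*}
By Lemma \ref{sigma}, we may assume that $\bar t+s$, $t_1+s$ and $t_2+s$ lie in $(0,t^*)$ for $|s|\leq s_0$.

These sets are bounded. Indeed, if $|\bar x+\xi|\geq R$, then $\bar z+\zeta\in A_2$, so that $\phi(\zeta)\leq G(\zeta)=-d_2^2(\bar z)\leq-\sigma^2/9$, while $b(s)$ is small. Next, $D_x\phi\neq0$ at the zeros of $\phi$ with $s=0$, and $b(0)=0$. By compactness, $D_x\phi\neq0$ at the zeros of $\phi$ and of $\phi+b$ with $|s|<s_0$, if $s_0$ is small. Hence $\Sigma_1$ and $\Sigma_2$ are smooth regular tubes.

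As $\phi(0)=0$, we have $a_i\in\partial\Sigma_i$. By (\ref{in1}) and $\phi\geq G-\frac\eta2|\zeta|^2$, the tube $\Sigma_1$ is externally tangent to $\K_1$ at $a_1$. By (\ref{in2}) and $\phi\leq G$, the tube $\Sigma_2$ does not meet $A_2$, so it is internally tangent to $\K_2$ at $a_2$. The sections at the contact times are similar:
$$
\Omega:=\Sigma_2(t_2),\qquad\Sigma_1(t_1)=\overline{\Phi(\Omega)},\qquad
\text{where }\Phi(y)=x_1+\Lambda(y-x_2).
$$

We check the hypotheses of Lemma \ref{similar}. First, $\Omega\subset\K_2(t_2)\subset B(0,R)$, and $\Phi(\Omega)\in\D$ because $\Sigma_1(t_1)\supset\K_1(t_1)$. Second, on $\Omega$ we have $|\Phi(y)-y|\leq2\epsilon+O(\eta)\leq\delta$. Finally, let $y\in S_r$ and $\xi=y-x_2$. Then $\bar x+\xi=y-v_2\in S_{2r}$, so Lemma \ref{source} gives $d_2(\bar t,\bar x+\xi)\geq r$. As $|\xi|\leq2R$,
$$
\phi(0,\xi)\geq r^2-\epsilon^2-2\eta R^2>0
$$
for small $\eta$. Thus $S_r\subset\Omega$, and in particular $\Omega\in\D$. Since $\kappa\lambda_2>\lambda_1$ and $k\to1$, Lemma \ref{similar} yields, for small $\eta$,
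\begin{equation}\label{nonlocal}
\lambda_2\,\bar h(x_2,\Omega)\geq\frac{\lambda_1}{k}\,\bar h(x_1,\Phi(\Omega)).
\end{equation}

\medskip
\noindent{\bf Step 5: the contradiction.}
Let $\nu$, $H$ and $V$ be the normal, the curvature matrix and the velocity of $\Sigma_2$ at $a_2$. By (\ref{first}), $|\phi(0,\xi)+2v_2\cdot\xi|\leq2|\xi|^2$. Therefore $D_x\phi(0)=-2v_2$ and $\|D_x^2\phi(0)\|\leq4$. By (\ref{formulas}) and (\ref{size}), $\|H\|\leq6/\sigma$.

At $a_1$, the tube $\Sigma_1$ has normal $Q\nu$, curvature matrix $k^{-1}QHQ^T$ and velocity $k\big(V+b'(0)/(2|v_2|)\big)$. Definition \ref{def} gives
\begin{align*}
V+\frac{b'(0)}{2|v_2|}&\leq\frac1kF(Q\nu,k^{-1}QHQ^T)+\frac{\lambda_1}{k}\,\bar h(x_1,\Phi(\Omega)),\\
V&\geq F(\nu,H)+\lambda_2\,\bar h(x_2,\Omega).
\end{align*}
Subtracting and using (\ref{nonlocal}), we obtain
$$
\frac{\beta'(\bar t)-p_t}{2|v_2|}\leq\frac1kF(Q\nu,k^{-1}QHQ^T)-F(\nu,H).
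$$
Now let $\eta\to0$. The right-hand side tends to $0$, because $k\to1$, $Q\to I$, $H$ is bounded and $F$ is uniformly continuous on bounded sets. The lower limit of the left-hand side is at least $\frac1{2\epsilon}\min_{[0,t^*]}\beta'>0$. This contradiction proves the theorem.
\QED

\subsection{Proofs of Lemmas \ref{source} and \ref{sigma}}\label{postponed}

The uniform distance to the source is taken for granted in \cite{cl}. We prove it here, since Definition \ref{def} requires $\K_2(t)\in\D$ only for each $t$ separately.

\medskip
\noindent{\bf Proof of Lemma \ref{source}.}
The function $\ell(t)=\dist(S,A_2(t))$ is lower semicontinuous on $[0,t^*]$. It is positive on $[0,t^*)$, because $S\subset A_1(t)$. So it suffices to show that $\ell(t^*)>0$.

If $\ell(t^*)=0$, then $\ell(t)\to0$ as $t\uparrow t^*$, by left lower semicontinuity. For $\alpha>0$, let $m$ be the minimum of $\ell(t)+\alpha/(t^*-t)$ over $[0,t^*)$, attained at $t_0$. Then $m\to0$ as $\alpha\to0$. Hence, for small $\alpha$, we have $t_0>0$, and $\gamma=\ell(t_0)\in(0,m)$ is as small as we wish. For $t$ near $t_0$, the set
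$$
\{(t,x)\ :\ d_S(x)<m-\alpha/(t^*-t)\}
$$
is a $\C^2$ regular tube with negative velocity, and it does not meet $A_2$. It is internally tangent to $\K_2$ at $(t_0,x_0)$, where $x_0$ is a point of $A_2(t_0)$ closest to $S$. So $h_{\lambda_2}(x_0,S_\gamma)<0$. As $\lambda_2>0$, this contradicts Lemma \ref{large}.
\QED

\noindent{\bf Proof of Lemma \ref{sigma}.}
Suppose that the statement fails along a sequence $\sigma\to0$. The corresponding points satisfy $|t-t_i|\leq\sigma\epsilon$ and $|x-x_i|\leq\epsilon$, and they are bounded since $A_1$ is compact. Along a subsequence, the three times converge to a common limit $t'\in[0,t^*]$, and $x_i\to x_i'\in A_i(t')$.

Since $\beta(t')\leq\epsilon^2$, we have $t'<t^*$, and therefore $x_1'\neq x_2'$. Since $\rho(t')\leq2\epsilon<\rho(0)$, we have $t'>0$. So the conclusion of the lemma holds far enough along the subsequence, which is a contradiction.
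\QED

\end{document}
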